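# HANKEL OPERATORS, REPRODUCING KERNELS AND THE DIXMIER TRACE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short elementary proof of the theorem of Bommier-Hato, Engliš and Youssfi on Dixmier traces of products of Hankel operators on the Fock space. It uses no pseudodifferential calculus, and only two derivatives of the symbols.

## 1. INTRODUCTION

Fix $\gamma>0$, write $dz$ for Lebesgue measure on $\mathbf C^n$, and put

$$d\nu(z)=(\gamma/\pi)^n\,dz,\qquad d\mu(z)=e^{-\gamma|z|^2}\,d\nu(z),$$

so that $\mu$ has total mass one. The entire functions in $L^2(\mu)$ form the Fock space $\mathcal F$, and the orthogonal projection onto $\mathcal F$ is

$$Pu(z)=\int e^{\gamma\langle z,w\rangle}u(w)\,d\mu(w).\tag{1}$$

A bounded measurable function $f$ gives rise to a Toeplitz operator $T_f:\mathcal F\to\mathcal F$ and a Hankel operator $H_f:\mathcal F\to\mathcal F^\perp$,

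$$T_fu=P(fu),\qquad H_fu=(I-P)(fu).$$

Neither depends on how $\mu$ is normalized.

On the unit ball, trace formulas for such operators go back to Helton and Howe [13], who treated antisymmetrized products of $2n$ Toeplitz operators. Engliš, Guo and Zhang [10] found the Dixmier trace of a product of $n$ commutators, and Engliš and Zhang [11] that of a product of $2n$ Hankel operators on a strictly pseudoconvex domain. The Fock space was settled by Bommier-Hato, Engliš and Youssfi [5]. Their symbol class $\mathcal A^0$ consists of the $f\in C^\infty(\mathbf C^n)$ for which there are $f_0,f_1,\dots\in C^\infty(\mathbf S^{2n-1})$ with

$$\nabla^l\Big[f(z)-\sum_{j=0}^{N-1}|z|^{-j}f_j\Big(\frac z{|z|}\Big)\Big]=O(|z|^{-N-l}),\qquad |z|\ge1,\tag{2}$$

for all $N,l\ge0$. With $R=\sum_jz_j\partial_j$ and $\overline R=\sum_j\overline z_j\overline\partial_j$, the vector fields

$$\partial_j^b=\partial_j-\overline z_jR,\qquad \overline\partial_j^b=\overline\partial_j-z_j\overline R,\qquad E=\tfrac12(\overline R-R)$$

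are tangent to $\mathbf S^{2n-1}$. For smooth functions $\phi,\psi$ on the sphere set

$$\{\phi,\psi\}_F=\sum_{j=1}^n\partial_j^b\phi\cdot\overline\partial_j^b\psi-E\phi\cdot E\psi .$$

Our purpose is to give a new proof of the main result of [5].

**Theorem 1.** *If $f,g\in\mathcal A^0$, then $(H_f^*H_g)^n$ lies in the Dixmier class, and every Dixmier trace takes on it the value*

$$\operatorname{tr}_\omega(H_f^*H_g)^n=\frac1{n!}\int_{\mathbf S^{2n-1}}\{\overline f_0,g_0\}_F^n\,d\sigma,$$

*where $\sigma$ is the surface measure of total mass one.*

The proof in [5], which is the only one known to us, converts Toeplitz operators into Weyl operators. It needs an asymptotic expansion of the heat transform, the composition theorem and a trace class criterion for the Shubin–Voros calculus, and the eigenvalues of a model operator. It concludes with an invariance argument of the kind used by Connes [6]. The closely related computation in [10] rests on Howe's pseudo-Toeplitz calculus. For later work on membership of Hankel operators in weak Schatten classes, see [12], [15].

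Our argument starts from the fact that for *linear* symbols, the constant function $1$ is an eigenvector of $H_f^*H_g$. By translation and Taylor's formula, each normalized reproducing kernel is then an approximate eigenvector of $(H_f^*H_g)^n$, with an integrable error. This identifies the whole product, in one step, with a single Toeplitz operator modulo the trace class. The eigenvalue sums of that operator can be estimated directly.

The tools are classical. Translations of $\mathcal F$ are used as in Berger and Coburn [4]. Taylor expansion of symbols is standard in deformation estimates [8], and scales of weighted spaces serve to compose operators with unbounded symbols in Bauer [2]. Section 4 is an instance of the coherent state method of Berezin [3] and Lieb [14]. Alvarez, Camper and Mitkovski [1] have recently used that method, with reproducing kernels as approximate eigenvectors of Toeplitz operators, to prove semiclassical Szegő theorems. The rewriting of the integrand in Section 5 is the calculation of [5] and [10]. Everything we need from these sources is proved below.

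Section 2 gives a trace class criterion, and Section 3 the reduction to a Toeplitz operator. Dixmier traces of Toeplitz operators are found in Section 4, and Theorem 1 follows in Section 5. Section 6 contains a few comments. Integrals are over $\mathbf C^n$ unless a domain is shown, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $C$ denotes constants independent of $z$, $w$ and $N$.

## 2. Reproducing kernels

The normalized reproducing kernels $k_w(z)=e^{\gamma\langle z,w\rangle-\gamma|w|^2/2}$ are unit vectors of $\mathcal F$, depend continuously on $w$, and satisfy

$$\langle u,k_w\rangle=e^{-\gamma|w|^2/2}u(w)\quad(u\in\mathcal F),\qquad |k_w(z)|^2\,d\mu(z)=e^{-\gamma|z-w|^2}\,d\nu(z).\tag{3}$$

The translation $U_wu(z)=k_w(z)u(z-w)$ is therefore unitary on $L^2(\mu)$, with inverse $U_{-w}$. It maps $\mathcal F$ onto itself, so it commutes with $P$. Since Hankel operators with constant symbols vanish, we get

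$$U_w1=k_w,\qquad H_fU_w=U_wH_{f^w},\qquad\text{where } f^w(z):=f(w+z)-f(w).\tag{4}$$

**Lemma 2.** *Let $A$ be a bounded operator on $\mathcal F$ and $a\in L^\infty(\mathbf C^n)$. If*

$$\int\|Ak_w-a(w)k_w\|\,d\nu(w)<\infty,$$

*then $A-T_a$ is trace class, with trace norm at most this integral.*

*Proof.* By (3), for $u,v\in\mathcal F$,

$$\langle T_au,v\rangle=\int a(w)\langle u,k_w\rangle\langle k_w,v\rangle\,d\nu(w).$$

The same identity, with $1$ in place of $a$ and $A^*v$ in place of $v$, expresses $\langle Au,v\rangle$. Subtracting gives

$$A-T_a=\int\langle\,\cdot\,,k_w\rangle\,\big(Ak_w-a(w)k_w\big)\,d\nu(w)$$

in the weak sense. The integrand has rank at most one and trace norm $\|Ak_w-a(w)k_w\|$, so the integral converges absolutely in the trace class. □

## 3. From Hankel to Toeplitz operators

In this section $f$ and $g$ are any $C^2$ functions such that

$$|\nabla^lf(z)|+|\nabla^lg(z)|\le C(1+|z|)^{-l},\qquad l=0,1,2,\tag{5}$$

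and we put

$$q=\frac1\gamma\sum_{j=1}^n\partial_j\overline f\cdot\overline\partial_jg.$$

**Theorem 3.** *For all $w\in\mathbf C^n$,*

$$\|(H_f^*H_g)^nk_w-q(w)^nk_w\|\le C(1+|w|)^{-2n-1}.\tag{6}$$

*Consequently, $(H_f^*H_g)^n-T_{q^n}$ is trace class.*

Since we shall replace symbols by their differentials, we must allow polynomial growth. For continuous functions $\phi,u$ and $m\ge0$, let

$$[\phi]=\sup_z\,(1+|z|)^{-4}|\phi(z)|,\qquad \|u\|_{(m)}=\sup_z\,(1+|z|)^me^{-\gamma|z|^2/2}|u(z)|.$$

Note that $\|u\|\le C\|u\|_{(n+1)}$. Set

$$S(\phi,\psi)u=P\big(\overline\phi\,(I-P)(\psi u)\big).$$

If $\phi,\psi$ are bounded and $u\in\mathcal F$, this is $H_\phi^*H_\psi u$.

**Lemma 4.** (a) *For continuous $\phi_j,\psi_j$ with $[\phi_j],[\psi_j]<\infty$, the function*

$$V=S(\phi_1,\psi_1)\cdots S(\phi_n,\psi_n)1$$

*is well defined and real-linear in each of the $2n$ symbols. Moreover $\|V\|\le C\prod_j[\phi_j][\psi_j]$, with $C$ depending only on $n$ and $\gamma$.*

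(b) *If $\phi,\psi:\mathbf C^n\to\mathbf C$ are real-linear, then $S(\phi,\psi)1$ is the constant $\gamma^{-1}\sum_j\partial_j\overline\phi\cdot\overline\partial_j\psi$.*

*Proof.* (a) By (1),

$$e^{-\gamma|z|^2/2}|Pu(z)|\le\int e^{-\gamma|z-w|^2/2}\,e^{-\gamma|w|^2/2}|u(w)|\,d\nu(w).$$

As $1+|z|\le(1+|z-w|)(1+|w|)$, this gives $\|Pu\|_{(m)}\le C_m\|u\|_{(m)}$. Clearly $\|\phi u\|_{(m)}\le[\phi]\,\|u\|_{(m+4)}$. Hence

$$\|S(\phi,\psi)u\|_{(m)}\le C_m'[\phi][\psi]\,\|u\|_{(m+8)}.$$

Apply this $n$ times, beginning with $m=n+1$, and note that all the norms $\|1\|_{(m)}$ are finite.

(b) The monomials $z^\alpha$ are an orthogonal basis of $\mathcal F$, with $\|1\|=1$ and $\|z_j\|^2=1/\gamma$. Pairing with them shows that

$$P\overline z_j=0,\qquad P(\overline z_i\overline z_j)=0,\qquad P(z_i\overline z_j)=\delta_{ij}/\gamma.$$

The first relation gives $(I-P)\psi=\sum_j(\overline\partial_j\psi)\overline z_j$. Multiply by $\overline\phi=\sum_i\big((\partial_i\overline\phi)z_i+(\overline\partial_i\overline\phi)\overline z_i\big)$ and use the other two. □

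*Proof of Theorem 3.* Fix $w$, and let $\phi,\psi$ be the real differentials of $f,g$ at $w$. For $0\le t\le1$ we have $1+|w|\le(1+|w+tz|)(1+|z|)$. Taylor's formula and (5) thus yield

$$|f^w(z)-\phi(z)|\le C|z|^2\sup_{0\le t\le1}(1+|w+tz|)^{-2}\le C\,\frac{(1+|z|)^4}{(1+|w|)^2}.$$

Together with the bound (5) on $\nabla f(w)$, this shows that

$$[f^w-\phi]\le C(1+|w|)^{-2},\qquad [\phi]+[f^w]\le C(1+|w|)^{-1},\tag{7}$$

and likewise for $g^w$ and $\psi$. By (4) and Lemma 4(b),

$$(H_f^*H_g)^nk_w-q(w)^nk_w=U_w\big(S(f^w,g^w)^n1-S(\phi,\psi)^n1\big).$$

Change the $2n$ symbols one at a time. The difference in parentheses becomes a sum of $2n$ functions of the form $V$. In each of them one symbol is $f^w-\phi$ or $g^w-\psi$, and the other $2n-1$ are among $f^w,g^w,\phi,\psi$. By Lemma 4(a) and (7), each has norm at most $C(1+|w|)^{-2-(2n-1)}$. This proves (6).

The right side of (6) is integrable over $\mathbf C^n$, so Lemma 2 gives the last assertion. □

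## 4. Eigenvalue sums of Toeplitz operators

For a compact operator $A$ with singular values $s_0\ge s_1\ge\dots$, write $\Sigma_N(A)=\sum_{j<N}s_j$. The Dixmier class $\mathcal S^{\rm Dixm}$ is the linear space of those $A$ for which $\Sigma_N(A)=O(\log N)$. The Dixmier trace associated with a scaling-invariant Banach limit $\omega$ is the linear functional on $\mathcal S^{\rm Dixm}$ determined by

$$\operatorname{tr}_\omega A=\omega\Big(\frac{\Sigma_N(A)}{\log(N+1)}\Big),\qquad A\ge0;$$

see [7, Chapter IV]. In particular, it vanishes on the trace class. We need nothing more about it.

Let $B_N$ be the ball about the origin with $\nu(B_N)=N$. Its radius $\rho_N$ is given by $\rho_N^{2n}=n!\,N/\gamma^n$.

**Theorem 5.** *Let $a$ be measurable with $|a(z)|\le C(1+|z|)^{-2n}$. Then $T_a\in\mathcal S^{\rm Dixm}$ and*

$$\operatorname{tr}_\omega T_a=\omega\Big(\frac1{\log(N+1)}\int_{B_N}a\,d\nu\Big).$$

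*Proof.* By linearity we may take $a\ge0$. Since $\int_{B_N}a\,d\nu=O(\log N)$, it suffices to prove that

$$\Sigma_N(T_a)=\int_{B_N}a\,d\nu+O(1).\tag{8}$$

Let $B'=\frac12B_N$ and $J=\int_{B'}a\,d\nu$. Outside $B'$ we have $a\le C/N$. In particular, the integral in (8) equals $J+O(1)$.

*Upper bound.* Split $a$ into its parts on and off $B'$. By Lemma 2 with $A=0$, this writes $T_a$ as the sum of an operator of trace norm at most $J$ and one of norm at most $C/N$. As $N$ is arbitrary, $T_a$ is compact. It is also positive, so $T_a=\sum_js_j\langle\,\cdot\,,e_j\rangle e_j$ with orthonormal $e_j$. The same splitting gives

$$\Sigma_N(T_a)=\sum_{j<N}\langle T_ae_j,e_j\rangle\le J+C.$$

*Lower bound.* Put $t_j=\int_{B_N}|\langle e_j,k_w\rangle|^2\,d\nu(w)$. Then $0\le t_j\le1$ by (3), and $\sum_jt_j\le N$ by Bessel's inequality. Since the $s_j$ are nonnegative and nonincreasing, it follows that

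$$\Sigma_N(T_a)\ge\sum_js_jt_j=\int_{B_N}\langle T_ak_w,k_w\rangle\,d\nu(w)=\int a(z)\,\mu(B_N-z)\,d\nu(z)\ge\mu(B')\,J.$$

The last two steps use (3) and the inclusion $B_N-z\supset B'$ for $z\in B'$. Finally, $J=O(N)$, while the Gaussian tail $1-\mu(B')$ is $O(\rho_N^{-2n})=O(1/N)$. Hence $\mu(B')J\ge J-C$, and (8) follows. □

## 5. The trace formula for Hankel operators

*Proof of Theorem 1.* The case $N=0$ of (2) gives (5), so $|q|^n\le C(1+|z|)^{-2n}$. By Theorems 3 and 5, $(H_f^*H_g)^n\in\mathcal S^{\rm Dixm}$ and

$$\operatorname{tr}_\omega(H_f^*H_g)^n=\omega\Big(\frac1{\log(N+1)}\int_{B_N}q^n\,d\nu\Big).\tag{9}$$

It remains to evaluate the integral. Extend $\overline f_0$ and $g_0$ to functions $\Phi$ and $\Psi$ homogeneous of degree zero. The radial derivative $R+\overline R$ annihilates them, so on the unit sphere $R\Phi=-E\Phi$ and $\overline R\Psi=E\Psi$. There we thus have

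$$\sum_j\partial_j\Phi\cdot\overline\partial_j\Psi=\sum_j(\partial_j^b\Phi-\overline z_jE\Phi)(\overline\partial_j^b\Psi+z_jE\Psi)=\{\overline f_0,g_0\}_F,$$

the mixed terms vanishing because $\sum_jz_j\partial_j^b=\sum_j\overline z_j\overline\partial_j^b=0$. By homogeneity and the case $N=l=1$ of (2),

$$\gamma^nq(r\zeta)^n=r^{-2n}\{\overline f_0,g_0\}_F^n(\zeta)+O(r^{-2n-1})$$

uniformly for $r\ge1$ and $\zeta\in\mathbf S^{2n-1}$. In polar coordinates $d\nu=\frac{\gamma^n}{n!}\,2n\,r^{2n-1}\,dr\,d\sigma$, whence

$$\int_{B_N}q^n\,d\nu=\frac{2n\log\rho_N}{n!}\int_{\mathbf S^{2n-1}}\{\overline f_0,g_0\}_F^n\,d\sigma+O(1).$$

Since $2n\log\rho_N=\log N+O(1)$, the sequence in (9) converges to the asserted value. □

## 6. Concluding remarks

**6.1 Distinct symbols.** Lemma 4 allows $2n$ different symbols. The same proof therefore applies to $H_{f^{(1)}}^*H_{g^{(1)}}\cdots H_{f^{(n)}}^*H_{g^{(n)}}$, with $q^n$ replaced by the product of the $n$ corresponding functions $q$. Since $[T_f,T_g]=H_{\overline g}^*H_f-H_{\overline f}^*H_g$, it also covers the products of $n$ commutators in [5, Corollary 10].

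**6.2 Symbols without asymptotics.** Formula (9) was derived from (5) alone, so it holds for $C^2$ symbols that need not have radial limits. Theorem 5 requires no smoothness at all. If $a$ is as in that theorem and $r^{2n}\int_{\mathbf S^{2n-1}}a(r\zeta)\,d\sigma(\zeta)\to L$, it gives $\operatorname{tr}_\omega T_a=\gamma^nL/n!$. For a single Toeplitz factor of this size, that answers the question raised in [5, §7.4]. Analogous formulas with logarithmic means of pseudodifferential symbols are due to Kalton, Lord, Potapov and Sukochev [9].

**6.3 Weyl operators.** The paper [5] also obtains Schatten class criteria and Dixmier traces for Weyl operators. Those results play no part in the proof above, and we have not reproved them.
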